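\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBE{{\mathbb E}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Deviation inequalities and strong approximations for dependent sequences:
short proofs by martingale embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the Fuk-Nagaev type inequality and of the strong
invariance principles obtained by Dedecker, Merlev\`ede and Rio for bounded
weakly dependent sequences. Both are deduced from one estimate on the clock of a
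Skorokhod embedding. The argument needs weaker dependence coefficients, and it
removes or lowers every logarithmic factor in the rates.

\medskip
\noindent{\it MSC2020 subject classifications:} 60F17; 60E15; 60G42.
\end{abstract}

\section{Introduction}

Consider a strictly stationary sequence $(X_i)_{i\in\mathbb Z}$ of centered real
random variables with $|X_i|\le1$. Write $S_n=X_1+\cdots+X_n$ and
$\sigma^2=\sum_{k\in\mathbb Z}\BBE(X_0X_k)$. We study two questions: how large the
tail of $\max_{k\le n}S_k$ can be, and how small $\max_{k\le n}|S_k-T_k|$ can be
made when $(T_k)$ is a random walk with $N(0,\sigma^2)$ steps. For independent
variables with a moment of order $p>2$, the answer to the second question is
$o(n^{1/p})$ almost surely \cite{KMT,Ma}. For bounded dependent variables, the
role of the moment is played by the decay of coefficients such as the following.

\begin{Definition}
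Let $\F_k=\sigma(X_i,i\le k)$ and $\BBE_k=\BBE(\cdot\,|\F_k)$. For $k\ge0$, put
\[
\theta(k)=\sup_{j\ge i\ge k}\ \max\big(\|\BBE_0X_i\|_1,\
\|\BBE_0(X_iX_j)-\BBE(X_iX_j)\|_1\big).
\]
\end{Definition}

This is the coefficient $\theta_{X,2,2}(k)$ of Dedecker, Merlev\`ede and Rio
\cite{DMR23}. Their theorems involve the larger coefficient $\theta_{X,4,4}(k)$,
in which products of up to four variables are allowed. They prove a Fuk-Nagaev
type inequality with a remainder of order $n/x^4$ (their Theorem 2.1). From it they
derive the rate $n^{1/p}$, up to logarithms, in $\mathbb L^2$ and almost surely,
when $\sum_kk^{p-2}\theta_{X,4,4}(k)<\infty$ and $2<p\le4$ (their Theorems 3.1 and
3.2). The inequality is obtained by symmetrization and a Lindeberg expansion of
order four. The rates also require a bound on the conditional quadratic
transportation cost, proved in \cite{DMR22} by another Lindeberg expansion, and the
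range $p\le3$ is referred to \cite{MR12}. Earlier proofs by martingale embedding
needed stronger conditions on the coefficients \cite{DDM12}.

We prove these three theorems in a stronger form, with no Lindeberg expansion, no
transportation bound and no separate treatment of $p\le3$. There are two ideas.
The first concerns a martingale difference $d_i=h_i-g_{i-1}$ for which $h_i-g_i$
is bounded by $2$. Expanding $h_i^4$ and $h_i^2$, one sees that the largest terms
cancel or telescope. This controls $\sum d_i^2$, and hence the clock of the Skorokhod
embedding. The deviation inequality then comes from the reflection principle. The
second idea is to correct this clock block by block, by rescaling the beginning of
each block so as to absorb the error of the previous one. Without a correction, the
embedding loses a factor $\sqrt{\log n}$ even for independent variables \cite{Ki}.

The martingale approximation is a truncated version of Gordin's \cite{Go}; it also
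appears in \cite[Section 7]{DMR23} for the case $\sigma=0$. The embedding of
martingales is due to Strassen \cite{St}. The work closest to our first idea is that of
Korepanov, Kosloff and Melbourne \cite{KKM}. On Young towers, and by means of the
tower structure, they show that the martingale has one more moment than the
coboundary, control its conditional variances, and reach the rate
$o(n^{1/p}\sqrt{\log n})$ for $2<p<4$. The second idea is related to the completion of
conditional variances by Gaussian terms \cite{Bo} and to the comparison of
stochastic integrals in \cite{EMZ}. Dyadic blocks are glued as in \cite{MR12}.
The rate $o(n^{1/p})$ is known, by other methods, for functions of i.i.d.\ sequences
\cite{BLW} and for Young towers \cite{CDKM}.

The results are stated in Sections \ref{SDI} and \ref{SSA}, illustrated in Section
\ref{SEx}, and proved in Sections \ref{SP1} and \ref{SP2}. Throughout, the constant
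implied by $\ll$ is numerical, $[x]$ is the integer part of $x$, and
$Y^{(0)}=Y-\BBE Y$.

\section{Deviation inequalities}\label{SDI}

From now on $\sum_k\theta(k)<\infty$. Since $|\BBE(X_0X_k)|\le\theta(k)$, the series
defining $\sigma^2$ converges absolutely and $\sigma^2=\lim_nn^{-1}\BBE S_n^2\ge0$.
The value $\sigma=0$ is allowed everywhere. Put
\[
K(x)=1+\sum_{k\ge1}(k\wedge x)^2\,\theta(k),\qquad S_n^*=\max_{0\le k\le n}S_k .
\]

\begin{Theorem}\label{TFN}
There is a numerical constant $c$ such that, for all $x>0$ and $n\ge1$,
\begin{equation}\label{FN}
\BBP(S_n^*\ge x)\le{\bf 1}_{\{\sigma>0\}}\exp\Big(-\frac{x^2}{8n\sigma^2}\Big)
+c\,\frac{nK(x)}{x^4}\,.
\end{equation}
\end{Theorem}

\begin{Remark}
This contains Theorem 2.1 of \cite{DMR23}. Indeed $u^4e^{-u/16}$ is bounded on
$\mathbb R_+$, so that
\[
\exp\Big(-\frac{x^2}{8n\sigma^2}\Big)\ll\Big(\frac{n\sigma^2}{x^2}\Big)^4
\exp\Big(-\frac{x^2}{16n\sigma^2}\Big),
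\]
and $K(x)\le1+\sum_{k\geq1}k(k\wedge x)\theta_{X,4,4}(k)$. The term
$\Theta_1\Theta_2\ge1$ of that theorem is replaced by $1$, and its assumption
$\sum_kk\,\theta_{X,4,4}(k)<\infty$ is not needed.
\end{Remark}

\section{Application to strong approximations}\label{SSA}

As in \cite{DMR23}, the probability space is supposed to carry a variable $\delta$
that is uniform on $[0,1]$ and independent of $(X_i)_{i\in\mathbb Z}$. By a
\emph{Gaussian walk} we mean a sequence $T_k=Z_1+\cdots+Z_k$ with i.i.d.\
$N(0,\sigma^2)$ steps. All the rates come from the following coupling.

\begin{Proposition}\label{PC}
For all integers $1\le q\le n$, there is a Gaussian walk $(T_k)_{k\le n}$,
measurable with respect to $\F_n\vee\sigma(\delta)$ and independent of $\F_0$, such that
\[
\BBE\Big(\max_{k\le n}|S_k-T_k|-3q\Big)_+^2\ll\frac{nK(q)}{q^2}\,.
\]
\end{Proposition}

In the next two theorems, each item asserts the existence of a Gaussian walk
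$(T_k)_{k\ge1}$ for which $\Delta_n=\max_{k\le n}|S_k-T_k|$ satisfies the stated bound.

\begin{Theorem}\label{TL2} $ $
\begin{enumerate}
\item[(i)] If $2<p<4$ and $\theta(k)=O(k^{1-p})$, or if $p=4$ and
$\sum_kk^2\theta(k)<\infty$, then $\|\Delta_n\|_2=O(n^{1/p})$.
\item[(ii)] If $\theta(k)=O(k^{-3})$, then $\|\Delta_n\|_2=O((n\log n)^{1/4})$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{TAS} $ $
\begin{enumerate}
\item[(i)] If $2<p<4$ and $\sum_kk^{p-2}\theta(k)<\infty$, then
$\Delta_n=o(n^{1/p})$ a.s.
\item[(ii)] If the assumption of Theorem \ref{TL2}(i) holds and $\eta>1/p$, then
$\Delta_n=o(n^{1/p}(\log n)^\eta)$ a.s.
\item[(iii)] If $\theta(k)=O(k^{-3})$ and $\eta>1/2$, then
$\Delta_n=o(n^{1/4}(\log n)^\eta)$ a.s.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Every case of Theorems 3.1 and 3.2 of \cite{DMR23} is covered, with a smaller power
of $\log n$. For $p=3$, note that $\sum_kk\theta(k)<\infty$ implies
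$\theta(k)=O(k^{-2})$, since $\theta$ is nonincreasing. In both items (i), the factor
$(\log n)^{1/2-1/p}$ of \cite{DMR23} disappears. For $p<4$, Theorem \ref{TAS}(ii)
fails with $\eta=1/p$, by the example of \cite[Theorem 2.2]{DMR14} recalled in
\cite[Remark 3.1]{DMR23}.
\end{Remark}

\section{Examples and applications}\label{SEx}

Since $\theta\le\theta_{X,4,4}$, the estimates of the coefficients collected in
\cite[Section 4]{DMR23} remain available. We mention two consequences.

\subsection{$\alpha$-mixing sequences}
The strong mixing coefficients satisfy $\theta(k)\le4\alpha(k)$. So a bounded
stationary sequence with $\sum_kk^{p-2}\alpha(k)<\infty$ for some $p\in\,]2,4[$
satisfies the almost sure invariance principle with rate $o(n^{1/p})$.

\subsection{Rates in the functional CLT}
Suppose that $\sum_kk^2\theta(k)<\infty$, and interpolate the walk of Theorem
\ref{TL2}(i) by Brownian bridges. It follows that the quadratic Wasserstein
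distance, for the uniform norm, between the Donsker line and its Brownian limit is
$O(n^{-1/4})$. The bound in \cite{DMR23} is $O(n^{-1/4}(\log n)^{1/4})$.

\section{Proof of Theorem \ref{TFN}}\label{SP1}

Besides the inequalities of Doob and of Burkholder, Davis and Gundy (BDG), we use
two classical facts.

\smallskip\noindent
{\bf (A)} \cite[Proposition 1]{DR00}. If the $\xi_i$ are centered, square
integrable and adapted to $(\F_i)$, then
\[
\BBE\max_{k\le n}(\xi_1+\cdots+\xi_k)^2\le16\sum_{1\le i\le j\le n}\|\xi_i\,\BBE_i\xi_j\|_1 .
\]

\noindent
{\bf (B)} Skorokhod embedding (see \cite[Appendix I]{HH} and \cite{Ob}). Let $B$ be
a Brownian motion for a filtration $(\G_t)$, $\rho$ a finite stopping time, and
$\mu$ a $\G_\rho$-measurable centered law with compact support. There is a stopping
time $\tau\ge\rho$ such that, given $\G_\rho$, the variable $B(\tau)-B(\rho)$ has law
$\mu$, while $\tau-\rho$ has mean $\int x^2d\mu$ and second moment $\ll\int x^4d\mu$.

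\medskip
Fix integers $1\le q\le n$ and write $K=K(q)$. In the first sum below, at most
$3(1+l\wedge q)^2$ triples have maximum $l$. Hence
\begin{equation}\label{count}
\sum_{i,j=0}^q\sum_{k\ge0}\theta(i\vee j\vee k)\ll K,\qquad
q^3\theta(q)\ll K,\qquad q^2\sum_{k\ge q}\theta(k)\le K .
\end{equation}
Define the stationary sequences
\[
h_i=\sum_{j=0}^{q-1}\BBE_iX_{i+j},\quad g_i=\sum_{j=1}^{q}\BBE_iX_{i+j},\quad
r_i=\BBE_iX_{i+q},\quad d_i=h_i-g_{i-1}.
\]
We have $|h_i|\le q$, $|g_i|\le q$ and $h_i-g_i=X_i-r_i\in[-2,2]$. Since
$g_{i-1}=\BBE_{i-1}h_i$, the $d_i$ are martingale differences. With
$M_k=d_1+\cdots+d_k$ and $R_k=r_1+\cdots+r_k$,
\begin{equation}\label{dec}
S_k=M_k+R_k+g_0-g_k .
\end{equation}
Put $\sigma_q=\|d_1\|_2$ and $G=\sum_{j=0}^q|\BBE_0X_j|$, so that
$|g_0|\vee|h_0|\le G$. A product of factors $|\BBE_0X_j|\le1$ is at most the factor with
the largest index. Therefore \eqref{count} gives
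\begin{equation}\label{G3}
\BBE G^3\ll K .
\end{equation}

\begin{Lemma}\label{L1}
We have
\[
\BBE d_1^4+\BBE(g_0^2d_1^2)\ll K,\qquad\BBE\max_{k\le n}R_k^2\ll\frac{nK}{q^2},\qquad
(\sigma-\sigma_q)^2\ll\frac K{q^2}.
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{L1}.}
Expand $h_1^4=(g_0+d_1)^4$. Since $\BBE(g_0^3d_1)=0$ and
$4|g_0d_1^3|\le5g_0^2d_1^2+\frac45d_1^4$,
\[
\BBE\big(g_0^2d_1^2+\tfrac15d_1^4\big)\le\BBE h_1^4-\BBE g_0^4
=\BBE(h_0^4-g_0^4)\le8\,\BBE G^3\ll K .
\]
Next, $\|r_0\BBE_0r_k\|_1\le\theta(q+k)$, so the second bound follows from (A) and
\eqref{count}. For the third, \eqref{dec} gives
$|\,\|S_n\|_2-\sigma_q\sqrt n\,|\le\|R_n\|_2+2q$. Divide by $\sqrt n$ and let
$n\to\infty$. \qed

\medskip
We now embed the martingale. Let $X^-=(X_i)_{i\le0}$. On an auxiliary space, take a
$(\G_t)$-Brownian motion $B$ and a $\G_0$-measurable copy of $X^-$, and put
$\tau_0=0$. For $k=1,\dots,n$, choose a finite stopping time $\rho_k\ge\tau_{k-1}$.
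Apply (B) at time $\rho_k$ to the conditional law of $d_k$ given
$(X^-,d_1,\dots,d_{k-1})$, evaluated at the copies already built. This gives
stopping times $\tau_k$ and a copy of $(X^-,d_1,\dots,d_n)$, for which we keep the same
letters, such that
\[
d_k=B(\tau_k)-B(\rho_k).
\]
Let $t_k=\tau_k-\rho_k$. The fluctuations of these durations will be measured with the
increasing function $\psi(x)=\min(x^2,x)$, $x\ge0$. It satisfies
$\psi(2x)\le4\psi(x)$, and thus $\psi(x+y)\le4\psi(x)+4\psi(y)$.

\begin{Lemma}\label{L2}
For any choice of the $\rho_k$ and any integers $0\le a<a+\ell\le n$,
\[
\BBE\,\psi\Big(\frac1{q^2}\max_{k\le\ell}\Big|\sum_{i=a+1}^{a+k}(t_i-\sigma_q^2)\Big|\Big)
\ll\frac{(\ell+q)K}{q^4}\,.
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{L2}.}
By the properties of $\psi$, it is enough to split $t_i-\sigma_q^2$ into five terms,
each having a maximal partial sum $\Sigma$ that satisfies either
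\[
\BBE\Sigma^2\ll(\ell+q)K\qquad\text{or}\qquad\BBE\Sigma\ll\ell K/q^2 .
\]
The first term is $t_i-d_i^2$. By (B) and Lemma \ref{L1}, these are martingale differences with
variance $\ll K$, so Doob's inequality applies. For $d_i^2-\sigma_q^2$, we may return to
the original space and take $a=0$. Expanding $h_i^2=(g_{i-1}+d_i)^2$ and using
$h_i^2-g_i^2=(X_i-r_i)(h_i+g_i)$, we get
\[
d_i^2-\sigma_q^2=-2g_{i-1}d_i-\big(r_i(h_i+g_i)\big)^{(0)}
+\big(X_i(h_i+g_i)\big)^{(0)}+(g_i^2-g_{i-1}^2).
\]
We take these four terms in order.

(a) The $g_{i-1}d_i$ are martingale differences with variance $\ll K$, and Doob's
inequality applies again.

(b) Since $\|r_i(h_i+g_i)\|_1\le2q\theta(q)\ll K/q^2$, here $\BBE\Sigma\ll\ell K/q^2$.

(c) We have $(X_k(h_k+g_k))^{(0)}=\sum_{j=0}^qc_j\xi_{k,j}$, where $c_j\in\{1,2\}$
and $\xi_{k,j}=(X_k\BBE_kX_{k+j})^{(0)}$. Now $|\xi_{k,j}|\le2$,
$\|\xi_{k,j}\|_1\le2\theta(j)$ and $\|\BBE_0\xi_{k,j}\|_1\le\theta(k)$ for $k\ge0$. So
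$\|\xi_{0,i}\BBE_0\xi_{k,j}\|_1\le4\theta(i\vee j\vee k)$, and (A) and \eqref{count}
give $\BBE\Sigma^2\ll\ell K$.

(d) The last term telescopes, so $\Sigma\le(g^*)^2$, where
$g^*=\max_{0\le k\le\ell}|g_k|$. Let $y>0$. Since $g_{k-1}=\BBE_{k-1}h_k$ and
$|h_k-g_k|\le2$, Jensen's inequality shows that
$(|g_k|-y)_++2\sum_{i=1}^k{\bf 1}_{\{|h_i|>y\}}$ is a nonnegative submartingale. By
Doob's inequality and $|g_0|\le q\wedge G$,
\[
y\,\BBP(g^*\ge2y)\le\BBE(|g_0|-y)_++2\ell\,\BBP(|h_0|>y)\le(q+2\ell)\,\BBP(G>y).
\]
Multiplying by $y^2$ and integrating, we get
$\BBE(g^*)^4\ll(\ell+q)\BBE G^3\ll(\ell+q)K$. \qed

\medskip\noindent{\bf End of the proof of Theorem \ref{TFN}.}
If $x>n$, the probability is zero. If $x<10$, then \eqref{FN} holds as soon as $c\ge10^4$.
Otherwise let $q=[x/10]$, and embed with $\rho_k=\tau_{k-1}$, so that
$M_k=B(\tau_k)$. Put $u=n\sigma_q^2$, $\lambda=(\tau_n-u)_+$ and
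$V=\sup_{t\le\lambda}|B(u+t)-B(u)|$. Then
\[
\max_{0\le k\le n}M_k\le\sup_{t\le u}B(t)+V .
\]
By the reflection principle, this supremum has the law of $\sigma_q\sqrt n|\zeta|$,
with $\zeta$ standard normal. By BDG between the stopping times $u$ and
$u+(\lambda\wedge q^2)$, and then by Lemma \ref{L2},
\[
\BBP(V\ge q)\ll\BBP(\lambda>q^2)+q^{-4}\BBE(\lambda\wedge q^2)^2
\ll\BBE\psi(\lambda/q^2)\ll nK/q^4 .
\]
Since $|g_0-g_k|\le2q$ and $x-5q\ge x/2$, it follows from \eqref{dec} that
\begin{multline*}
\BBP(S_n^*\ge x)\le\BBP\big(\sigma\sqrt n|\zeta|\ge x/2\big)+\BBP(V\ge q)\\
+\BBP\big(|\sigma-\sigma_q|\sqrt n|\zeta|\ge q\big)+\BBP\big(\max_{k\le n}|R_k|\ge q\big).
\end{multline*}
The first probability is at most the first term of \eqref{FN}. The last two are
$\ll nK/q^4$ by Lemma \ref{L1} and Markov's inequality. Finally $q\ge x/20$ and
$K(q)\le K(x)$. \qed

\section{Proof of Theorems \ref{TL2} and \ref{TAS}}\label{SP2}

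We begin with a variant of Kolmogorov's chaining argument.

\begin{Lemma}\label{L3}
Let $W$ be a Brownian motion for some filtration. Let $\alpha_k\le\beta_k$ be finitely
many stopping times with values in a fixed interval $I$ of length $2$, and let
$D=\max_k(\beta_k-\alpha_k)$. Then
\[
\BBE\max_k|W(\beta_k)-W(\alpha_k)|^8\ll\BBE D^2 .
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{L3}.}
For fixed $t$, the variable $\gamma_t=\max(\{t\}\cup\{\beta_k:\alpha_k\le t\})$ is a
stopping time, and $t\le\gamma_t\le t+D$. For $l\ge0$, cut $I$ into $2^l$ intervals
$[t,t+b]$ of length $b=2^{1-l}$. Let $\omega_l$ be the largest value of
$|W(t+b)-W(t)|$ over those contained in some $[\alpha_k,\beta_k]$, or $0$ if there is
none. Such an interval satisfies $t+b\le\gamma_t$. So, by BDG,
\[
\BBE\omega_l^8\le\sum_t\BBE\big|W(\gamma_t\wedge(t+b))-W(t)\big|^8
\ll2^l\,\BBE(D\wedge b)^4\le2^{2-l}\,\BBE D^2 .
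\]
The maximal dyadic subintervals of $[\alpha_k,\beta_k]$ cover its interior, and
there are at most two of each length. By continuity,
$\max_k|W(\beta_k)-W(\alpha_k)|\le2\sum_l\omega_l$. Minkowski's inequality gives the
result. \qed

\medskip\noindent{\bf Proof of Proposition \ref{PC}.}
It is enough to build, on the auxiliary space, i.i.d.\ standard normal variables
$\zeta_1,\dots,\zeta_n$, independent of $X^-$, such that
\begin{equation}\label{aim}
\BBE\Big(\max_{k\le n}\big|M_k-\sigma_q(\zeta_1+\cdots+\zeta_k)\big|-q\Big)_+^2\ll nK/q^2 .
\end{equation}
Indeed, by the transfer theorem \cite[Theorem 6.10]{Ka}, the $\zeta_i$ can then be
realized on the original space as functions of $(X^-,d_1,\dots,d_n,\delta)$, with the
same joint law with $(X^-,d_1,\dots,d_n)$. Taking $Z_i=\sigma\zeta_i$, we obtain the
proposition from \eqref{dec}, Lemma \ref{L1} and Doob's inequality for
$(\sigma-\sigma_q)(\zeta_1+\cdots+\zeta_k)$. As \eqref{aim} is trivial if $\sigma_q=0$, we
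assume that $\sigma_q>0$.

\smallskip\noindent{\it Step 1: blocks.}
Let $m=[q^2/\sigma_q^2]$ and $v=m\sigma_q^2$. Since
$\sigma_q^2=\BBE(h_0^2-g_0^2)\le\min(q^2,4q)$, we have $m\ge1$, $q^2/2\le v\le q^2$ and
$m\ge q/8$. By Brownian scaling, we take $v$ as the unit of time and $\sqrt v$ as the
unit of space. In these units $\BBE t_k=1/m$.

Let $J=\lceil n/m\rceil$ and $I_j=\{k\le n:jm<k\le(j+1)m\}$ for $0\le j<J$. We embed
the $d_k$, $k\in I_j$, one immediately after the other, starting at time $s_j$, where
\[
s_0=0,\qquad s_j=\max(\tau_{jm},\,s_{j-1}+1/2)\quad\text{for }0<j<J .
\]
In other words, if a block lasts less than $1/2$, we wait before starting the next one.
Let $H=\bigcup_{0<j<J}\,]\tau_{jm},s_j]$ be the set of waiting times, and put $s_J=\tau_n$. The
clock error in block $j$ is
\[
e_j=\max_{k\in I_j}\big|(\tau_k-s_j)-(k/m-j)\big| .
\]
Since $v\ge q^2/2$ and $Jq\le9n$, Lemma \ref{L2} gives
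\begin{equation}\label{Psi}
\Psi:=\sum_{j<J}\BBE\psi(e_j)\ll nK/q^4 .
\end{equation}

\noindent{\it Step 2: correcting the clock.}
Let $a_0=0$ and $a_j=\min(s_j-s_{j-1},3/2)-1$ for $0<j<J$. Thus $a_j$ is the point of
$[-1/2,1/2]$ nearest to $\tau_{jm}-s_{j-1}-1$. It is known at time $s_j$, and
$a_j^2\le\psi(e_{j-1})$. Define a bounded predictable process by $w(t)=1$ for
$t>\tau_n$ and, for $0<u\le s_{j+1}-s_j$,
\[
w(s_j+u)=\begin{cases}
\sqrt{1-2a_j}&\text{if }u\le1/2,\\
1&\text{if }1/2<u\le3/2,\\
0&\text{if }u>3/2 .
\end{cases}
\]
Let $A(t)=\int_0^tw(s)^2ds$. By induction on $j$, we have $A(s_j)=j+a_j$ and
\begin{equation}\label{clock}
A(s_j+u)=j+\min(u,3/2)+a_j(1-2u)_+\qquad\text{for }0\le u\le s_{j+1}-s_j .
\end{equation}
So the errors of the new clock $A$ do not accumulate.

Let $C_t=\inf\{s:A(s)>t\}$. By the Dambis-Dubins-Schwarz theorem
\cite[Theorem V.1.6]{RY}, there is a Brownian motion $W$ for the filtration
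$(\G_{C_t})$ such that $\int_0^tw\,dB=W(A(t))$ for all $t$. In particular $W$ is
independent of $X^-$. Each $A(\tau_k)$ is a stopping time for this filtration,
because $\{A(\tau_k)\le t\}=\{\tau_k\le C_t\}$.

\smallskip\noindent{\it Step 3: the two errors.}
First, $W(A(\tau_k))-M_k=\int_0^{\tau_k}(w-1+{\bf 1}_H)\,dB$. We have
$(\sqrt{1-2a_j}-1)^2\le4a_j^2$. Within $]s_j,s_{j+1}]$, each of the sets $H$ and
$\{t>s_j+3/2\}$ has length at most $(e_j-1/2)_+\le\psi(e_j)$. Doob's inequality
therefore gives
\begin{equation}\label{err1}
\BBE\max_{k\le n}|W(A(\tau_k))-M_k|^2\le8\,\BBE\int_0^{\tau_n}\big((w-1)^2+{\bf 1}_H\big)dt\ll\Psi .
\end{equation}
Second, let $k\in I_j$. By \eqref{clock}, both $A(\tau_k)$ and $k/m$ lie in
$[j-1/2,j+3/2]$ (in $[0,2]$ if $j=0$), and
\[
|A(\tau_k)-k/m|^2\le\big(|a_j|+\min(e_j,3/2)\big)^2\ll a_j^2+\psi(e_j).
\]
Apply Lemma \ref{L3} in each block, with $\alpha_k$ and $\beta_k$ the minimum and the
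maximum of these two times. Summing over $j$, we get
\begin{equation}\label{err2}
\BBE\max_{k\le n}|W(A(\tau_k))-W(k/m)|^8\ll\Psi .
\end{equation}
Since $(y+z-1)_+^2\le2y^2+2z^8$ for $y,z\ge0$, the bounds \eqref{Psi}, \eqref{err1} and
\eqref{err2} yield
\[
\BBE\Big(\max_{k\le n}|M_k-W(k/m)|-1\Big)_+^2\ll nK/q^4 .
\]
Put $\zeta_k=\sqrt m\,\big(W(k/m)-W((k-1)/m)\big)$ and return to the original units.
As $v\le q^2$, this gives \eqref{aim}. \qed

\medskip\noindent{\bf End of the proof of Theorem \ref{TL2}.}
Split $\delta$ into independent uniform variables $(\delta_L)_{L\ge0}$, and choose
integers $1\le q_L\le2^L$. Below we specify $q_L$ for large $L$ only, the first values
being irrelevant. Apply Proposition \ref{PC}, with $q_L$ and $\delta_L$, to the $2^L$
variables $X_i$, $2^L\le i<2^{L+1}$. The resulting vector $(Z_i)_{2^L\le i<2^{L+1}}$ is
independent of $\F_{2^L-1}\vee\sigma(\delta_l,l<L)$, hence of the preceding vectors. So
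the $Z_i$, $i\ge1$, are the steps of a Gaussian walk. With
$D_L=\max_{2^L\le k<2^{L+1}}|\sum_{i=2^L}^k(X_i-Z_i)|$,
\begin{equation}\label{DL}
\Delta_n\le\sum_{L:\,2^L\le n}D_L\qquad\text{and}\qquad
\BBE(D_L-3q_L)_+^2\ll2^LK(q_L)/q_L^2 .
\end{equation}
In case (i), $K(x)=O(x^{4-p})$, and $q_L=\lceil2^{L/p}\rceil$ gives
$\|D_L\|_2=O(q_L)$. In case (ii), $K(x)=O(\log x)$, and the same holds with
$q_L=\lceil(L2^L)^{1/4}\rceil$. It remains to sum over $L$. \qed

\medskip\noindent{\bf End of the proof of Theorem \ref{TAS}.}
We use the same construction. Suppose that
\begin{equation}\label{BC}
\sum_L2^LK(q_L)/q_L^4<\infty .
\end{equation}
By \eqref{DL}, Markov's inequality and the Borel-Cantelli lemma, almost surely
$D_L\le4q_L$ for all large $L$. Hence $\Delta_n=O(\sum_{2^L\le n}q_L)$ a.s.

In case (ii), \eqref{BC} holds with $q_L=\lceil2^{L/p}L^{\kappa}\rceil$ and
$1/p<\kappa<\eta$. In case (iii), it holds with $q_L=\lceil2^{L/4}L^{\kappa}\rceil$ and
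$1/2<\kappa<\eta$. In case (i), since $2<p<4$, splitting the sum at $2^L=k^p$ gives
\[
\sum_{L\ge0}2^{L(1-4/p)}(k\wedge2^{L/p})^2=O(k^{p-2}).
\]
So $b_L=2^{L(1-4/p)}K(2^{L/p})$ is summable. Choose positive $\varepsilon_L\to0$ such
that $\sum_L\varepsilon_L^{-4}b_L<\infty$. Then $q_L=\lceil\varepsilon_L2^{L/p}\rceil$
satisfies \eqref{BC} and $q_L=o(2^{L/p})$, whence $\Delta_n=o(n^{1/p})$ a.s. \qed

\begin{thebibliography}{99}

\bibitem{BLW} Berkes, I., Liu, W. and Wu, W. B. Koml\'os-Major-Tusn\'ady
approximation under dependence. {\it Ann. Probab.} 42 (2014), 794--817.

\bibitem{Bo} Bolthausen, E. Exact convergence rates in some martingale central limit
theorems. {\it Ann. Probab.} 10 (1982), 672--688.

\bibitem{CDKM} Cuny, C., Dedecker, J., Korepanov, A. and Merlev\`ede, F. Rates in
almost sure invariance principle for slowly mixing dynamical systems.
{\it Ergodic Theory Dynam. Systems} 40 (2020), 2317--2348.

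\bibitem{DDM12} Dedecker, J., Doukhan, P. and Merlev\`ede, F. Rates of convergence in
the strong invariance principle under projective criteria.
{\it Electron. J. Probab.} 17 (2012), no. 16.

\bibitem{DMR14} Dedecker, J., Merlev\`ede, F. and Rio, E. Strong approximation of the
empirical distribution function for absolutely regular sequences in $\mathbb R^d$.
{\it Electron. J. Probab.} 19 (2014), no. 9.

\bibitem{DMR22} Dedecker, J., Merlev\`ede, F. and Rio, E. Quadratic transportation
cost in the conditional central limit theorem for dependent sequences.
arXiv:2212.04287.

\bibitem{DMR23} Dedecker, J., Merlev\`ede, F. and Rio, E. Deviation inequalities for
dependent sequences with applications to strong approximations. arXiv:2307.02255.

\bibitem{DR00} Dedecker, J. and Rio, E. On the functional central limit theorem for
stationary processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 1--34.

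\bibitem{EMZ} Eldan, R., Mikulincer, D. and Zhai, A. The CLT in high dimensions:
quantitative bounds via martingale embedding. {\it Ann. Probab.} 48 (2020), 2494--2524.

\bibitem{Go} Gordin, M. I. The central limit theorem for stationary processes.
{\it Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{HH} Hall, P. and Heyde, C. C. {\it Martingale Limit Theory and Its
Application.} Academic Press, 1980.

\bibitem{Ka} Kallenberg, O. {\it Foundations of Modern Probability}, second edition.
Springer, 2002.

\bibitem{Ki} Kiefer, J. On the deviations in the Skorokhod-Strassen approximation
scheme. {\it Z. Wahrsch. Verw. Gebiete} 13 (1969), 321--332.

\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. An approximation of partial
sums of independent RV's, and the sample DF. II. {\it Z. Wahrsch. Verw. Gebiete} 34
(1976), 33--58.

\bibitem{KKM} Korepanov, A., Kosloff, Z. and Melbourne, I. Martingale-coboundary
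decomposition for families of dynamical systems. {\it Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 35 (2018), 859--885.

\bibitem{Ma} Major, P. The approximation of partial sums of independent RV's.
{\it Z. Wahrsch. Verw. Gebiete} 35 (1976), 213--220.

\bibitem{MR12} Merlev\`ede, F. and Rio, E. Strong approximation of partial sums under
dependence conditions with application to dynamical systems.
{\it Stochastic Process. Appl.} 122 (2012), 386--417.

\bibitem{Ob} Ob{\l}\'oj, J. The Skorokhod embedding problem and its offspring.
{\it Probab. Surv.} 1 (2004), 321--392.

\bibitem{RY} Revuz, D. and Yor, M. {\it Continuous Martingales and Brownian Motion},
third edition. Springer, 1999.

\bibitem{St} Strassen, V. Almost sure behavior of sums of independent random variables
and martingales. {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol. II,
part 1 (1967), 315--343.

\end{thebibliography}
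\end{document}
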